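# Singlet Momentum and Helicity Moments of Any Order from the Gradient Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop matching between gradient-flowed and $\overline{\rm MS}$ flavor-singlet twist-two operators, in closed form for all moments of the spin-averaged and spin-dependent parton distribution functions (PDFs). The flow method has so far been confined to nonsinglet distributions and the lowest singlet operators. Our results extend it to the higher moments of the gluon momentum and helicity distributions, including their mixing with quarks. We also obtain the dependence on a heavy quark mass, and show that flowed gluon operators alone determine both singlet moments at next-to-leading order.

## 1. Introduction

The sharing of the nucleon's momentum and spin among quarks and gluons is described by the PDFs $f_i(x)$ and their helicity-dependent counterparts $\Delta f_i(x)$. Global fits determine these well where data are plentiful. The review by Jimenez-Delgado, Melnitchouk and Owens [1] identified the gluon PDF at large $x$ and the gluon helicity distribution $\Delta g$ among the least constrained.

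Lattice QCD can in principle supply the moments of these distributions, but Ref. [1] recorded two obstacles. Mixing with operators of lower dimension stopped the calculations at $\langle x^3\rangle$, and the omission of disconnected diagrams restricted comparisons to nonsinglet combinations.

Shindler [2] removed the first obstacle for nonsinglet quarks by using the gradient flow [3, 4]. Operators built from flowed fields have a continuum limit, and perturbative coefficients then convert their matrix elements to the $\overline{\rm MS}$ scheme. The nonsinglet coefficients are known at next-to-leading order (NLO) for all moments [2], and at NNLO for the first six [5]. They have been applied to the pion up to $\langle x^5\rangle$ [6].

In the singlet sector the matching is known for the energy–momentum tensor [7, 8], which has been used for the gluon momentum fraction [9], and for the axial current and topological density [10]. Higher singlet moments were left for future work in Ref. [5], and to our knowledge their matching has not been computed (see also the review [11]). Higher gluon moments can be extracted from nonlocal operators [12], but this requires boosted nucleons.

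The purpose of this paper is to complete the NLO matching matrix for every moment, both unpolarized and polarized. The new coefficients are given in Eqs. (31)–(33) and (38)–(40). The calculation uses Suzuki's background field formulation of the flow [13], light-ray operators in the manner of Balitsky and Braun [14], and Schwinger's solution for propagation in a plane wave [15]. With these tools, all moments follow from a few elementary integrals.

Sec. 2 contains the formalism and the calculation. Sec. 3 presents the unpolarized results and their consequences, and Sec. 4 treats the polarized case. Sec. 5 describes what remains to be done.

## 2. QCD analysis

### 2.1 Flowed twist-two operators

We work in $d=4-2\epsilon$ Euclidean dimensions, with $D_\mu=\partial_\mu-iA_\mu$ and Lagrangian $F^a_{\mu\nu}F^a_{\mu\nu}/4g_0^2+\bar\psi\slashed D\psi$. We write $a=\alpha_s/4\pi$, $T_F=n_fT_R$ and $\beta_0=\frac{11}{3}C_A-\frac43T_F$. Quarks are massless except in Sec. 3.4.

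Let $z$ be a complex null vector in the $(3,4)$ plane, and let $v_z=z\cdot v$ for any vector $v$. Indices $i,j$ run over the $d-2$ remaining directions. The twist-two operators $Q_n$ and $G_n$ of spin $n$ are generated by

$$
{\cal Q}(\sigma)=\sum_f\bar\psi_f(0)\,i\slashed z N\,[0,\sigma z]\,\psi_f(\sigma z)=\sum_n\frac{(i\sigma)^{n-1}}{(n-1)!}\,Q_n, \tag{1}
$$

$$
{\cal G}(\sigma)=\frac{1}{g^2}M_{ij}F^a_{zi}(0)\,[0,\sigma z]^{ab}F^b_{zj}(\sigma z)=\sum_n\frac{(i\sigma)^{n-2}}{(n-2)!}\,G_n, \tag{2}
$$

where $[0,\sigma z]$ is a straight Wilson line. The two cases of interest are:

| | $N$ | $M_{ij}$ | ${\rm tr}\,M$ | $\eta$ | $n$ |
|---|---|---|---|---|---|
| unpolarized | $1$ | $\delta_{ij}$ | $2-2\epsilon$ | $+1$ | even |
| polarized | $-i\gamma_1\gamma_2$ | $-i\varepsilon_{ij}$ | $0$ | $-1$ | odd |

Here $\varepsilon_{12}=-\varepsilon_{21}=1$, and its other components vanish. In both cases

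$$
M_{ji}=\eta M_{ij}=\tfrac14{\rm tr}(N\gamma_i\gamma_j),\qquad \eta=(-1)^n. \tag{3}
$$

Up to phases, the polarized operators are the usual ones containing $\slashed z\gamma_5$ and $F_{z\mu}\widetilde F_{z\mu}$, in the 't Hooft–Veltman prescription.

Apart from a common kinematic factor, the forward matrix elements of $Q_n$ and $G_n$ are the moments $\Sigma_n$ and $g_n$. Here $f_n=\int_0^1dx\,x^{n-1}f(x)$ and $\Sigma=\sum_q(q+\bar q)$. In the polarized case they are $\Delta\Sigma_n$ and $\Delta g_n$.

The flowed fields $B_\mu$ and $\chi$ equal $A_\mu$ and $\psi$ at flow time $t=0$, and obey [3, 4]

$$
\partial_tB_\mu=D_\nu F_{\nu\mu}[B],\qquad \partial_t\chi=D^2\chi . \tag{4}
$$

Flowed operators, marked by a tilde, are obtained by inserting these fields in Eqs. (1) and (2). We normalize $\chi$ in the ringed scheme [7] and evaluate $g$ in Eq. (2) at the scale $\mu_t^2=e^{-\gamma_E}/2t$. The flowed operators are then finite and independent of the renormalization scale $\mu$.

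### 2.2 Matching conditions

At small $t$ a flowed operator can be expanded in ordinary local operators with the same symmetries [3]. No gauge-invariant operator of spin $n$ has dimension below $n+2$. In physical forward matrix elements, only $Q_n$ and $G_n$ contribute at that dimension. Hence

$$
\begin{pmatrix}\widetilde\Sigma_n(t)\\ \widetilde g_n(t)\end{pmatrix}
=\Big\{1+a(\mu)\big[c(n)-2L\,P^{(0)}(n)\big]+{\cal O}(a^2)\Big\}
\begin{pmatrix}\Sigma_n(\mu)\\ g_n(\mu)\end{pmatrix}+{\cal O}(t), \tag{5}
$$

and similarly in the polarized case. Here $L=\ln(\mu^2/\mu_t^2)$, and the splitting functions are normalized by $df_n/d\ln\mu^2=(2aP^{(0)}+4a^2P^{(1)}+\dots)f_n$. Our task is to find the $2\times2$ matrices $c$ and $\Delta c$.

The coefficients do not depend on the target, so we use on-shell quarks and gluons. Their momentum $p$ is a null vector in the $(3,4)$ plane, with $p\cdot z=1$. The tree-level matrix elements of $Q_n$ and $G_n$ are then equal to 2.

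Loop integrals for the unflowed operators are scaleless. Relative to tree level, their $\overline{\rm MS}$ matrix elements are therefore $1-2aP^{(0)}/\epsilon$, where the pole is infrared. For the flowed operators we shall need the integral, convergent for $\epsilon<0$,

$$
g_0^2\int_{s_0}^\infty\frac{s\,ds}{(4\pi s)^{d/2}}\equiv a\,I(s_0),\qquad
I(s_0)=-\frac1\epsilon-L-\ln\frac{s_0}{2t}+{\cal O}(\epsilon). \tag{6}
$$

Suppose that a flowed matrix element, relative to tree level, has the one-loop term

$$
2a\int_0^1dx\,x^{n-1}\big[P^{(0)}(x)+\epsilon P'(x)\big]I(s_0). \tag{7}
$$

The pole then cancels in the matching, and $c(n)$ is the $n$th moment of

$$
c(x)=-2P^{(0)}(x)\ln\frac{s_0}{2t}-2P'(x). \tag{8}
$$

### 2.3 Propagation in a plane wave

An external gluon can be represented by a transverse background field $T A_i(\phi)$. Here $T=T^c$ is one fixed color generator, $\phi=p\cdot w$ at the spacetime point $w$, and

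$$
A_i(\phi)=e_i\,e^{i\phi}+\bar e_i\,e^{-i\phi},\qquad \bar e\cdot e=M_{ij}\bar e_ie_j=1. \tag{9}
$$

The forward matrix element is $g_0^2$ times the term bilinear in $e$ and $\bar e$.

This field solves the Yang–Mills equations, so it does not flow. Since $A_z=0$, its Wilson lines along $z$ are trivial. Its field strength is $T(p_\mu E_\nu-p_\nu E_\mu)$, where $E=dA/d\phi$.

Consider the heat kernel $K=\langle w_1|e^{sD^2}|w_2\rangle$ as a sum over paths, and set $\xi=w_1-w_2$. The fluctuations of $\phi$ about the straight path are Gaussian, with covariance proportional to $p^2=0$. Any product of the harmonics $e^{\pm i\phi}$ can therefore be evaluated on the straight path.

The transverse momentum $k$ is conserved and carries the weight $\exp[ik\cdot\xi-s\,\overline{(k-TA)^2}\,]$. The bar denotes the average along the segment from $w_2$ to $w_1$. Integration over $k$ gives [15]

$$
K=\frac{1}{(4\pi s)^{d/2}}\exp\Big[-\frac{\xi^2}{4s}+iT\xi\cdot\bar A-sT^2V\Big],\qquad V=\overline{A^2}-\bar A^2. \tag{10}
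$$

We need the endpoints $0$ and $\sigma z$, for which $\xi^2=\xi\cdot\bar A=0$. Label the segment by $u\in[0,1]$, so that $\phi=u\sigma$ and $u$ is linear in the proper time. A single transverse derivative inserted at $u$ gives $i(k_i-TA_i)$, and the mean of $k$ is $T\bar A$. Thus

$$
D_i\ \to\ -iT\hat A_i(u),\qquad \hat A(u)\equiv A(u\sigma)-\bar A . \tag{11}
$$

For gluon fluctuations, $D^2$ is replaced by $D^2\delta_{\mu\nu}-2iT(p_\mu E_\nu-p_\nu E_\mu)$. The spin matrices at different $\phi$ commute, and the product of any three vanishes. Their ordered exponential therefore terminates, and the components that we need are

$$
K_{ij}=\delta_{ij}K,\qquad K_{iz}=-K_{zi}=2isT\bar E_i\,K,\qquad K_{zz}=2s^2T^2\bar E^2K . \tag{12}
$$

### 2.4 Gluon operator in a gluon state

Let $b_\mu$ be the fluctuation of $B_\mu$ about the background. For a background satisfying the field equations, its propagator in the background Feynman gauge is (Eq. (2.38) of Ref. [13])

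$$
\langle b_\mu(w_1)b_\nu(w_2)\rangle=g_0^2\int_{2t}^\infty ds\,K_{\mu\nu}(w_1,w_2). \tag{13}
$$

The part of $\widetilde{\cal G}$ linear in $b$ requires $\langle b_\mu\rangle$ at first order in the background. By covariance this is proportional to $\partial_\nu F_{\nu\mu}=0$, and the self-energies of the external legs are scaleless. Only the terms quadratic in $b$ remain.

At tree level,

$$
M_{ij}E_i(u\sigma)E_j(v\sigma)={\cal G}_0\big((v-u)\sigma\big),\qquad {\cal G}_0(\sigma)=e^{i\sigma}+\eta e^{-i\sigma}. \tag{14}
$$

The fluctuation of $F^a_{zi}$ is $f^a_i+f^{abd}b^b_zb^d_i$, where $f_i=\partial_zb_i-D_ib_z$. Contracting two fields from the Wilson line gives nothing at this order, because $K_{zz}$ is already quadratic in the background.

Three contributions are left. Each contains the factor $C_A\,s\,(4\pi s)^{-d/2}$, so we write their sum as $aC_AI(2t)(X_1+X_2+X_3)$. We denote by $\partial_1$ and $\partial_2$ the derivatives with respect to the phases of the two endpoints, taken at $0$ and $\sigma$.

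*(i) The commutator term.* Eq. (12) at coincident points gives $f^{abd}K^{bd}_{zi}=-2sC_A\delta^{ac}E_iK$. There is one such term at each end, so

$$
X_1=-4\,{\cal G}_0(\sigma). \tag{15}
$$

*(ii) One field from the Wilson line.* We contract $-i\int_0^\sigma d\tau\,b_z^dT^d$ with $f_i(0)$. Only $\partial_1K_{iz}$ contributes, and the color factor is $(T^c)^{ad}(T^d)^{ac}=C_A$. The result is $2M_{ij}E_j(\sigma)\int_0^\sigma d\tau\,\partial_1\bar E_i(0,\tau)$, where $\bar E(0,\tau)$ is the average of $E$ over $[0,\tau]$.

Since $\partial_1\bar E(0,\tau)=[\bar E(0,\tau)-E(0)]/\tau$, the $\tau$ integral equals

$$
\int_0^1du\,\frac{1-u}{u}\,\big[E(u\sigma)-E(0)\big].
$$

Setting $x=1-u$ and adding the equal contribution of the other end, we find

$$
X_2=4\int_0^1dx\,\frac{x}{1-x}\big[{\cal G}_0(x\sigma)-{\cal G}_0(\sigma)\big]. \tag{16}
$$

*(iii) The contraction of $f_i$ with $f_j$.* There are four terms.

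- The term $\partial_1\partial_2K_{ij}$ gives $-\delta_{ij}\partial_1\partial_2V$.
- In $\langle D_ib_z\,D_jb_z\rangle$, both derivatives must act on $e^{-\xi^2/4s}$. They produce $\delta_{ij}/2s$, so this term gives $\delta_{ij}\bar E^2$.
- In the two cross terms, Eq. (11) gives $-iT\hat A_i(0)$ for a derivative on the first field. A derivative on the second field gives $+iT\hat A_j(1)$.

Together these yield

$$
X_3={\rm tr}\,M\,\big[\bar E^2-\partial_1\partial_2V\big]
+2M_{ij}\Big\{\partial_1\big[\bar E_i\hat A_j(1)\big]+\partial_2\big[\hat A_i(0)\bar E_j\big]\Big\}. \tag{17}
$$

The forward bilinears depend only on $\sigma$, so $\partial_2=-\partial_1=\partial_\sigma$. We have $\hat A(1)=\sigma\int_0^1dv\,vE(v\sigma)$ and $\hat A(0)=-\sigma\int_0^1du\,(1-u)E(u\sigma)$. Eq. (14) then gives

$$
M_{ij}\big[\bar E_i\hat A_j(1)-\hat A_i(0)\bar E_j\big]=\sigma\int_{-1}^1dx\,(1-|x|)(1+x)\,{\cal G}_0(x\sigma).
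$$

In the unpolarized case, the only one with ${\rm tr}\,M\neq0$, we also need

$$
\bar E^2=2\int_0^1dx\,(1-x)\,{\cal G}_0(x\sigma),\qquad
V=\frac{\sigma^2}{3}\int_0^1dx\,(1-x)^3\,{\cal G}_0(x\sigma).
$$

We now use $\partial_\sigma^m[\sigma^m{\cal G}_0(x\sigma)]=\partial_x^m[x^m{\cal G}_0(x\sigma)]$ and integrate by parts. The boundary terms vanish. Folding negative $x$ with ${\cal G}_0(-\sigma)=\eta\,{\cal G}_0(\sigma)$, we obtain

$$
X_3=\int_0^1dx\,\big[2\,{\rm tr}\,M\,(1-x)(1+x^2)-4x^2-4\eta x(1-x)\big]\,{\cal G}_0(x\sigma). \tag{18}
$$

The function ${\cal G}_0(x\sigma)$ contributes a factor $x^{n-2}$ to $G_n$. The normalization of the operator supplies a further factor $g_0^2/g^2(\mu_t)=1+a\beta_0I(2t)$. The total has the form (7), with $s_0=2t$ and

$$
P^{(0)}_{gg}+\epsilon P'_{gg}=C_A\Big[\frac{2}{(1-x)_+}-2x-2\eta(1-x)+{\rm tr}\,M\,\frac{(1-x)(1+x^2)}{x}\Big]+\frac{\beta_0}{2}\,\delta(1-x). \tag{19}
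$$

At $\epsilon=0$ this gives the known unpolarized and polarized splitting functions. The only dependence on $\epsilon$ is through ${\rm tr}\,M$.

### 2.5 Quark operator in a gluon state

The flowed quark propagator in the background is ${\cal S}=e^{tD^2}\slashed D^{-1}e^{tD^2}$. The quark loop gives $-i\,{\rm tr}[\slashed zN{\cal S}(\sigma z,0)]$ for each flavor.

We have $\slashed D^2=D^2-iT\slashed p\slashed E$, and the product of two spin terms vanishes. With $R=(-D^2)^{-1}$, it follows that

$$
\slashed D^{-1}=-\slashed D\,\big(R-iTR\,\slashed p\slashed E\,R\big).
$$

Taking the Dirac trace with the help of Eq. (3) gives

$$
\tfrac14{\rm tr}_{\rm Dirac}\big[\slashed zN\slashed D^{-1}\big]=-\nu D_zR-iT\,M_{ji}\,D_iR\,E_jR,\qquad \nu\equiv\frac{1+\eta}{2}. \tag{20}
$$

Write each $R$ as an integral over proper time. Let $s\geq2t$ be the total proper time, including the two flow factors, and set $\theta=t/s$. The flow factors then occupy the intervals $[0,\theta]$ and $[1-\theta,1]$ of the segment. The loop takes the form

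$$
\langle\widetilde{\cal Q}(\sigma)\rangle=-4iT_F\,g_0^2\int_{2t}^\infty\frac{s\,ds}{(4\pi s)^{d/2}}\,(\nu J_1+J_2). \tag{21}
$$

In the first term of Eq. (20) we move $D_z$ to the left through $e^{tD^2}$, using $[D_z,D^2]=-2iTE\cdot D$. There it acts as $\partial_\sigma$. Eqs. (10) and (11) give

$$
J_1=\partial_\sigma V-2\int_{1-\theta}^1du\,E(u\sigma)\cdot\hat A(u)=\frac{\hat A(1-\theta)^2-V}{\sigma}.
$$

The last step uses $\sigma\partial_\sigma V=\hat A(1)^2-V$ and $d\hat A/du=\sigma E$.

In the second term, $D_i$ sits at $u=1-\theta$, while $E_j$ is integrated between $\theta$ and $1-\theta$. Thus

$$
J_2=-\frac1\sigma M_{ji}\,\hat A_i(1-\theta)\big[\hat A_j(1-\theta)-\hat A_j(\theta)\big].
$$

The two terms combine into

$$
\sigma(\nu J_1+J_2)=M_{ij}\hat A_i(\theta)\hat A_j(1-\theta)-\nu V. \tag{22}
$$

For the wave (9), the right-hand side equals $W(\sigma)+\eta W(-\sigma)$, where

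$$
W(\sigma)=e^{i(1-2\theta)\sigma}-2\int_{-\theta}^{1-\theta}dy\,e^{iy\sigma}+(1+\nu)\int_{-1}^1dy\,(1-|y|)\,e^{iy\sigma}-\nu .
$$

For $n\ge1$ with $(-1)^n=\eta$, the coefficient of $(i\sigma)^n/n!$ in $W$ is

$$
\rho_n(\theta)=(1-2\theta)^n-\frac{2\big[(1-\theta)^{n+1}+\eta\,\theta^{n+1}\big]}{n+1}+\frac{4\nu}{(n+1)(n+2)}. \tag{23}
$$

Relative to tree level, the matrix element of $\widetilde Q_n$ is therefore

$$
\frac{4T_F}{n}\,g_0^2\int_{2t}^\infty\frac{s\,ds}{(4\pi s)^{d/2}}\,\rho_n(t/s)
=a\,\frac{4T_F}{n}\,\rho_n(0)\,I(2t)+a\,c_{qg}(n), \tag{24}
$$

with

$$
c_{qg}(n)=\frac{4T_F}{n}\int_0^{1/2}\frac{d\theta}{\theta}\,\big[\rho_n(\theta)-\rho_n(0)\big]. \tag{25}
$$

We find $\rho_n(0)=(n^2+n+2)/[(n+1)(n+2)]$ in the unpolarized case and $\rho_n(0)=(n-1)/(n+1)$ in the polarized case. These reproduce $P^{(0)}_{qg}$ and $\Delta P^{(0)}_{qg}$.

To evaluate Eq. (25), define

$$
S_1(n)=\sum_{j=1}^n\frac1j,\qquad \bar S_k(n)=\sum_{j=1}^n\frac{1}{2^jj^k}.
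$$

The required integrals are

$$
\int_0^{1/2}\! d\theta\,\frac{(1-2\theta)^m-1}{\theta}=-S_1(m),\qquad
\int_0^{1/2}\! d\theta\,\frac{(1-\theta)^m-1}{\theta}=\bar S_1(m)-S_1(m). \tag{26}
$$

### 2.6 Gluon operator in a quark state

Here there is a single diagram, in which both gluons from the operator attach to the quark line. The two contractions are equal by Eq. (3). With $\Gamma_i=k_z\gamma_i-k_i\slashed z$ and spinors normalized by $i\bar u\slashed zNu=2$,

$$
\langle\widetilde G_n\rangle=2g_0^2C_F\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k_z^{n-2}\,e^{-2tk^2}}{k^4\,(p-k)^2}\;i\bar u\,M_{ij}\Gamma_i(\slashed p-\slashed k)\Gamma_j\,u . \tag{27}
$$

We write $e^{-2tk^2}/k^4=\int_{2t}^\infty d\alpha\,(\alpha-2t)\,e^{-\alpha k^2}$ and introduce a parameter $\beta$ for the quark denominator. Set $s=\alpha+\beta$ and $x=\beta/s$. The Gaussian is centered at $k=xp$, so $k_z\to x$ and $k_ik_j\to\delta_{ij}/2s$. The integration region is $s>s_0=2t/(1-x)$, and $\alpha-2t=(1-x)(s-s_0)$.

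Between the spinors, the longitudinal part of $\slashed p-\slashed k$ reduces to $-(p\cdot k)\slashed z$. The Dirac structure becomes

$$
M_{ij}\Big[\Big(k_z^2\,p\cdot k+\frac{k_z}{s}\Big)\gamma_i\gamma_j+\frac{1-k_z}{s}\,\delta_{ij}\Big]\slashed z
=2\slashed zN\times\begin{cases}(1-\epsilon)\,(k_z^2\,p\cdot k+1/s), & \eta=+1,\\ k_z^2\,p\cdot k+k_z/s, & \eta=-1.\end{cases}
$$

For the terms with $p\cdot k$ we use $2p\cdot k=k^2-(p-k)^2$. The second piece removes the quark denominator and then vanishes by rotational symmetry. In the first piece the $s$ integral gives $I(s_0)$.

In the terms with $1/s$, the weight $\alpha-2t$ leads instead to $(1-x)I(s_0)/(1-\epsilon)$. This follows from

$$
\int_{s_0}^\infty ds\,s^{\epsilon-1}\Big(1-\frac{s_0}{s}\Big)=-\frac{s_0^\epsilon}{\epsilon(1-\epsilon)}.
$$

The result again has the form (7), now with $s_0=2t/(1-x)$ and

$$
P^{(0)}_{gq}+\epsilon P'_{gq}=C_F\Big[\frac{1+(1-x)^2}{x}-\epsilon x\Big], \tag{28}
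$$

$$
\Delta P^{(0)}_{gq}+\epsilon\,\Delta P'_{gq}=C_F\big[2-x+2\epsilon(1-x)\big]. \tag{29}
$$

### 2.7 Quark operator in a quark state

At one loop there is no pure-singlet term, so this entry is Shindler's nonsinglet coefficient (Eq. (15) of Ref. [2]). Rewritten with finite sums, it reads

$$
\frac{c_{qq}(n)}{C_F}=\frac{4-2S_1(n+1)}{n(n+1)}+\frac{4\big[S_1(n)-\bar S_1(n)\big]}{n}+4\bar S_2(n)-4-\ln432 . \tag{30}
$$

The standard polarized $\overline{\rm MS}$ scheme includes a finite renormalization that restores chirality conservation on the quark line [16]. At one loop this affects only the $qq$ entry. The flow also preserves chirality, so in this scheme $\Delta c_{qq}(n)=c_{qq}(n)$.

## 3. Unpolarized parton distributions

We combine Eq. (8) with Eqs. (19) and (28), using $\int_0^1dx\,x^{n-1}\ln(1-x)=-S_1(n)/n$, and Eq. (25) with Eq. (26). For every even $n\geq2$ this gives

$$
c_{gg}(n)=4C_A\Big[\frac{1}{n(n-1)}+\frac{1}{(n+1)(n+2)}\Big], \tag{31}
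$$

$$
c_{gq}(n)=-2C_F\Big[\frac{2S_1(n-1)}{n-1}-\frac{2S_1(n)}{n}+\frac{S_1(n+1)-1}{n+1}\Big], \tag{32}
$$

$$
c_{qg}(n)=\frac{4T_F}{n}\Big\{\frac{2}{n+1}\Big[S_1(n+1)-\bar S_1(n)-\frac{2^{-n}}{n+1}\Big]-S_1(n)\Big\}. \tag{33}
$$

The first few values are:

| $n$ | $c_{gg}/C_A$ | $c_{gq}/C_F$ | $c_{qg}/T_F$ |
|---|---|---|---|
| 2 | $7/3$ | $-14/9$ | $-3/2$ |
| 4 | $7/15$ | $-787/900$ | $-139/96$ |
| 6 | $43/210$ | $-2383/3675$ | $-1831/1440$ |

The $\overline{\rm MS}$ moments at $\mu_t$ follow by applying $1-a\,c(n)$ to the flowed moments. Because rotational symmetry is restored at fixed $t$, any component of the traceless operators may be used [2], including those that survive for a nucleon at rest.

### 3.1 Momentum sum rule

For $n=2$, the sum $Q_2+G_2$ is the $zz$ component of the energy–momentum tensor. Its known flow representation [7] (see Eqs. (45), (47) and (51) of Ref. [8]) requires

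$$
c_{gg}(2)+c_{qg}(2)=\tfrac73C_A-\tfrac32T_F,\qquad c_{qq}(2)+c_{gq}(2)=-C_F\big(\tfrac32+\ln432\big). \tag{34}
$$

Eq. (30) gives $c_{qq}(2)=C_F(\frac1{18}-\ln432)$, and both conditions are satisfied. Since the color factors differ, Eq. (34) tests each of Eqs. (31)–(33) separately.

### 3.2 Gluons at large $x$

High moments probe the region of large $x$. As $n\to\infty$,

$$
c_{gg}\simeq\frac{8C_A}{n^2},\qquad c_{gq}\simeq-\frac{2C_F}{n}\,(\ln n+\gamma_E-1). \tag{35}
$$

The gluon coefficient has no Sudakov enhancement and in fact tends to zero. The quark admixture is the more important correction.

Suppose that the gluon PDF falls faster than the quark singlet by $\kappa$ powers of $1-x$. Then $\Sigma_n/g_n$ grows as $n^\kappa$, and the relative mixing correction grows as $a\,n^{\kappa-1}\ln n$. For $\kappa\ge1$ it increases with $n$, so mixing has to be included when high gluon moments are extracted.

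### 3.3 Singlet quarks from the flow-time dependence

The gluon PDF is traditionally constrained by the scaling violations of $F_2$ [1]. The same idea can be applied to the flow-time evolution [17], with the roles of quarks and gluons reversed.

Set $\mu=\mu_t$ in Eq. (5) and differentiate. With $f_q=\Sigma_n(\mu_t)$ and $f_g=g_n(\mu_t)$, the lower row gives

$$
\begin{aligned}
\widetilde g_n&=f_g+a\sum_{j=q,g}c_{gj}f_j,\\
-\frac{t}{2a}\frac{d\widetilde g_n}{dt}&=\sum_{j=q,g}\Big\{P^{(0)}+a\Big[2P^{(1)}+c\,P^{(0)}-\frac{\beta_0}{2}\,c\Big]\Big\}_{gj}f_j ,
\end{aligned} \tag{36}
$$

up to ${\cal O}(a^2)$ and power corrections. Only $c_{gg}$ and $c_{gq}$ enter, together with the known two-loop splitting functions.

At leading order the determinant of this linear system is, up to a sign,

$$
P^{(0)}_{gq}(n)=C_F\,\frac{n^2+n+2}{n(n^2-1)}\neq0.
$$

Flowed gluon operators therefore determine both $g_n$ and $\Sigma_n$ at NLO, without any disconnected quark loop. The cost is that power corrections in the second equation are enhanced by $1/a$.

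### 3.4 Heavy quarks

In simulations with a charm quark, $\mu_t$ is comparable to the quark mass $m$. For a massive flavor $h$,

$$
(\slashed D+m)^{-1}=(m-\slashed D)\,(m^2-\slashed D^2)^{-1}.
$$

The mass in the numerator drops out of the Dirac trace. The only change in Sec. 2.5 is thus a factor $e^{-m^2(s-2t)}$ under the proper-time integral.

Normalize the heavy flowed field with the same factor as the light ones. The flowed moments of $h+\bar h$ generated from gluons are then, at leading twist and for any value of $m^2t$,

$$
\widetilde h_n(t)=a\,g_n\,\frac{4T_R}{n}\int_0^{1/2}\frac{d\theta}{\theta}\,e^{-m^2t\,(1/\theta-2)}\,\rho_n(\theta)+{\cal O}(a^2). \tag{37}
$$

The same formula holds for helicity, with $\eta=-1$ and $\Delta g_n$. It gives the perturbative baseline against which a lattice signal for intrinsic charm can be compared.

For $m^2t\to\infty$, Eq. (37) vanishes. For $m^2t\to0$, the integral tends to $\rho_n(0)\ln(\mu_t^2/m^2)$ plus the integral in Eq. (25). This limit is Eq. (5) combined with the known one-loop heavy quark distribution, which is a pure logarithm in both spin cases [18].

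## 4. Spin-dependent parton distributions

In the polarized case ${\rm tr}\,M=0$, so Eq. (19) has no dependence on $\epsilon$. Using also Eqs. (25) and (29), we find for every odd $n\geq3$

$$
\Delta c_{gg}(n)=0, \tag{38}
$$

$$
\Delta c_{gq}(n)=-2C_F\Big[\frac{2S_1(n)}{n}-\frac{S_1(n+1)}{n+1}+\frac{2}{n(n+1)}\Big], \tag{39}
$$

$$
\Delta c_{qg}(n)=\frac{4T_F}{n}\Big\{\frac{2}{n+1}\big[S_1(n+1)-\bar S_1(n)\big]-S_1(n)\Big\}. \tag{40}
$$

The first few values, including the continuation to $n=1$, are:

| $n$ | $\Delta c_{gq}/C_F$ | $\Delta c_{qg}/T_F$ |
|---|---|---|
| 1 | $-9/2$ | $0$ |
| 3 | $-125/72$ | $-3/2$ |
| 5 | $-343/300$ | $-977/720$ |

### 4.1 First moments

There is no local gauge-invariant operator $G_1$, but the first moments still provide checks. Eq. (23) gives $\rho_1(\theta)\equiv0$. The flowed axial current therefore has no forward gluon matrix element at this order, as gauge invariance requires.

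In the gauge $A_z=0$, the first moment of $\Delta g$ is given by the topological current, whose divergence is $F\widetilde F$. Hieda and Suzuki computed the small flow time expansion of this density (Eq. (3.8) of Ref. [10]). They found no gluonic correction at one loop, and a mixing with the axial divergence proportional to $1/\epsilon+L+3/2$.

Both features are reproduced here. The $C_A$ bracket in Eq. (19) has zero first moment, while Eqs. (7) and (29) give $-3aC_F(1/\epsilon+L+3/2)$.

### 4.2 Gluon helicity

At the scale $\mu_t$, the only one-loop correction to the flowed gluon helicity moments comes from quarks:

$$
\Delta g_n(\mu_t)=\Delta\widetilde g_n(t)-a\,\Delta c_{gq}(n)\,\Delta\widetilde\Sigma_n(t)+{\cal O}(a^2,t). \tag{41}
$$

For example, with three colors,

$$
\int_0^1dx\,x^2\,\Delta g(x,\mu_t)=\Delta\widetilde g_3+\frac{125}{54}\,a\,\Delta\widetilde\Sigma_3+{\cal O}(a^2,t). \tag{42}
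$$

Since $\Delta c_{gq}(n)$ is the moment of a negative function, the $\overline{\rm MS}$ moment exceeds the flowed one at this order whenever the quark helicity moment is positive.

The method of Sec. 3.3 also applies here, because $\Delta P^{(0)}_{gq}(n)=C_F(n+2)/[n(n+1)]$ does not vanish.

## 5. Outlook

Together with the nonsinglet coefficient of Ref. [2], Eqs. (31)–(33) and (38)–(40) give the complete NLO matching for the singlet momentum and helicity distributions. The limits on the order of the moment and on its flavor content described in Ref. [1] are thereby lifted together, as far as renormalization is concerned.

These results are perturbative, and we have not analyzed lattice data. An application will need gluonic matrix elements with adequate statistics, followed by a continuum limit and an extrapolation in $t$. The total gluon helicity is not given by a local operator, so it lies outside the method.

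On the theoretical side, the two-loop constants for singlet moments with $n\geq3$ remain unknown. They are needed to reach the accuracy now available in the nonsinglet sector [5]. Eqs. (17) and (22) hold for an arbitrary profile $A(\phi)$, and so provide a starting point for the off-forward operators that define generalized parton distributions.
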